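\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\D}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Regularity of intrinsically convex surfaces below $W^{2,2}$:\\ the optimal function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the borderline integrability under which isometric immersions into $\R^3$ of a smooth metric of positive Gauss curvature are smooth in the interior. Second derivatives in a rearrangement invariant space $X$ force smoothness if and only if $1/|x|\notin X$. For $p\le 3$, membership in $W^{1+s,p}$ forces smoothness if and only if $sp\ge2$. The results are local, and neither injectivity nor continuity of the gradient is assumed.

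For positively curved hypersurfaces of dimension at least three, we show that $W^{2,1}$ is already sufficient.
\end{abstract}

\section{Introduction}

By the Nash--Kuiper theorem, a smooth metric of positive Gauss curvature admits many nonconvex $C^1$ isometric immersions into $\R^3$. Its $C^2$ isometric immersions, in contrast, are locally convex and smooth. Hornung and Vel\v ci\'c \cite[Theorem 2.1]{HV} proved that $C^2$ can be replaced by $W^{2,2}$. Their argument rests on \v Sver\'ak's convexity theorem for $W^{2,2}$ solutions of the Monge--Amp\`ere inequality \cite{Sverak,IS}; see also \cite{LMP}.

A second line of research concerns fractional regularity. Borisov \cite{Borisov} and Conti, De Lellis and Sz\'ekelyhidi \cite{CDS} proved convexity of closed positively curved surfaces of class $C^{1,\alpha}$, $\alpha>2/3$. Pakzad \cite{Pakzad} extended this to nonnegative curvature and to less regular metrics. Flat metrics were treated in $W^{1+s,2/s}$, $s\ge2/3$, by Li, Pakzad and Schikorra \cite{LPS}. The closest result to ours is due to Newell and Nguyen \cite{NN}. They prove convexity and smoothness for embeddings of class $C^1\cap W^{5/3,3}$ whose image is a closed surface or a cap with planar boundary. In that work, continuity of the gradient is a hypothesis, and convexity comes from global theorems of Pogorelov \cite{Pogorelov}. On general domains, the passage from the weak Monge--Amp\`ere equation to convexity is recorded as open in \cite{Pakzad}.

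Here we prove interior regularity for merely Lipschitz isometric immersions of arbitrary domains, under either of two scale invariant conditions (Theorem \ref{thm1}). The first holds in $W^{5/3,3}$ and in $C^{1,\alpha}$ for $\alpha>2/3$. So the $C^1$ hypothesis and the global hypotheses in the regularity results of \cite{NN} can be dropped. The second holds in $W^{2,2}$, and also when the second derivatives lie in a Lorentz space $L^{2,q}$, $q<\infty$, or in $L^2/\log L$.

Neither condition can be relaxed to the corresponding boundedness condition. In fact we characterize the rearrangement invariant spaces that can replace $L^2$ in the theorem of \cite{HV}, and the spaces $W^{1+s,p}$, $p\le3$, that can replace $W^{2,2}$ (Theorem \ref{thm2}). The range $p>3$, $2/p\le s<2/3$, which is tied to the conjectured H\"older threshold $1/2$ (cf.\ \cite{DI}), is not settled here.

In the last section we show that the threshold is a two-dimensional phenomenon: in higher dimensions, every $W^{2,1}$ isometric hypersurface of positive sectional curvature is smooth.

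\section{Regularity of intrinsically convex surfaces below $W^{2,2}$}

Let $g$ be a Riemannian metric on an open set $U\subset\R^2$. An isometric immersion of $g$ is a locally Lipschitz map $u:U\to\R^3$ with $(\D u)^T\D u=g$ almost everywhere. We write $\Delta_zw=w(\cdot+z)-w$. Our main result is the following.

\begin{theorem}\label{thm1}
Let $k\ge2$ be an integer, let $\alpha\in(0,1)$, and let $g\in C^{k,\alpha}_\loc(U)$ have Gauss curvature $K>0$. Let $u$ be an isometric immersion of $g$ satisfying one of the following conditions:
\begin{enumerate}[(A)]
\item for every $V\Subset U$,
$$\lim_{z\to0}\ \frac1{|z|^2}\int_V|\Delta_z\D u|^3=0;$$
\item $u\in W^{2,1}_\loc(U)$ and, for every $V\Subset U$,
$$\liminf_{t\to\infty}\ t\int_{V\cap\{|\D^2u|>t\}}|\D^2u|=0.$$
\end{enumerate}
Then $u\in C^{k,\alpha}_\loc(U)$. In particular, $u$ is smooth if $g$ is.
\end{theorem}

Call a class of maps on the unit disc $B_1$ \emph{regular} if every isometric immersion in this class, of any smooth metric of positive curvature, is smooth in $B_1$.

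\begin{theorem}\label{thm2}
\begin{enumerate}[(i)]
\item Let $X$ be a rearrangement invariant Banach function space on $B_1$, in the sense of \cite{BS}. The class $\{u:|\D^2u|\in X\}$ is regular if and only if $|x|^{-1}\notin X$.
\item Let $s\in(0,1]$ and $p\in[1,\infty)$, with $p\le3$ or $s\ge2/3$. The class $W^{1+s,p}$ is regular if and only if $sp\ge2$.
\item The class $\{u\in C^1:|\D^2u|\in L^{2,\infty}\}$ is regular.
\item Theorem \ref{thm1} becomes false if the quantity in (A), or the one in (B), is only required to be bounded.
\end{enumerate}
\end{theorem}

For example, by (i) the Orlicz space $L^\Phi$ can replace $L^2$ precisely when $\int_1^\infty\Phi(t)t^{-3}dt=\infty$.

The proof of Theorem \ref{thm1} follows the plan of \cite{HV}: a degree argument shows that the normal is continuous, the surface is then written as a graph, and the graph is shown to be convex. However, the Jacobian of the normal is no longer the Jacobian of a $W^{1,2}$ map. We therefore work with an approximating sequence of moving frames. Also, \v Sver\'ak's theorem is not available. We replace it by Proposition \ref{convex}, a local convexity criterion for $C^1$ functions.

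Theorem \ref{thm1} is local. Until its proof is complete, we assume that $U$ is a disc centered at $0$, that $g\in C^{k,\alpha}(\overline U)$ with $K\ge c>0$, and that $u$ is Lipschitz. We denote by $V$ the concentric disc of half the radius. In case (A) we may assume that
$$\kappa(\ell):=\sup_{0<|z|\le\ell}|z|^{-2}\int_{U\cap(U-z)}|\Delta_z\D u|^3\to0\quad\text{as }\ell\to0,$$
and in case (B) that the condition holds with $U$ in place of $V$. By $\p_\e$ we denote a standard radial mollifier supported in $B_\e$.

\subsection{Approximation of the moving frame}

For $A\in\R^{3\times2}$ of rank two, let $\Pi(A)\in SO(3)$ be the rotation whose first two columns arise from those of $A$ by the Gram--Schmidt process. The map $\Pi$ is smooth. Set
$$R=\Pi(\D u)=(\tau_1|\tau_2|n),$$
so that $n$ is the normal to $u$. We have $|\Delta_zR|\le C|\Delta_z\D u|$. In case (B) we have $|\D R|\le C|\D^2u|$, so there are $t_j\to\infty$ and positive $\delta_j\to0$ with
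\begin{equation}\label{tj}
t_j\int_{\{|\D R|>t_j\}}|\D R|\le\delta_j^2.
\end{equation}

Let $X_1,X_2$ be the $g$-orthonormal frame obtained from the coordinate frame by the Gram--Schmidt process, and let $\omega=g(X_1,\D^gX_2)$ be its connection form. Then $\omega\in C^1$ and $d\omega=K\,d\vol_g$. Moreover, $\omega=L(g)\D g$ for a universal smooth function $L$. If $u\in W^{2,1}$, then differentiating $(\D u)^T\D u=g$ gives $\tau_1\cdot d\tau_2=\omega$ almost everywhere, as in the smooth case.

Let $\eta$ be the area form of $\S^2$. For any $W^{1,1}$ map $(\tau_1'|\tau_2'|n')$ into $SO(3)$, orthonormality implies the pointwise identity
\begin{equation}\label{frame}
\textstyle\sum_i d(\tau_1')_i\wedge d(\tau_2')_i=(\tau_1'\cdot dn')\wedge(\tau_2'\cdot dn')=(n')^*\eta.
\end{equation}
If the map is Lipschitz, then the left-hand side is the distributional differential of $\tau_1'\cdot d\tau_2'$. In $W^{1,1}$ we use the following variant of M\"uller's theorem \cite{Muller}.

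\begin{lemma}\label{det}
Let $\Omega\subset\R^d$ be open and let $a,b\in W^{1,1}_\loc(\Omega,\R^m)$ be locally bounded. If $a\cdot db$ agrees almost everywhere with a $C^1$ form $\theta$, then $d\theta=\sum_ida_i\wedge db_i$ almost everywhere.
\end{lemma}
\begin{proof}
By slicing along coordinate planes we may assume $d=2$. Let $x$ be a Lebesgue point of $\D a$ and $\D b$. There are radii $r\to0$ such that, on $\partial B_r(x)$, the maps $a,b$ are absolutely continuous, $a\cdot db=\theta$, and
$$\int_{\partial B_r(x)}|\D a-\D a(x)|+|\D b-\D b(x)|=o(r).$$
Thus $a(y)=c_r+\D a(x)(y-x)+o(r)$ uniformly on this circle, for some constant $c_r$. Since $\oint c_r\cdot db=0$, we get
$$\oint_{\partial B_r(x)}\theta=\pi r^2(\partial_1a\cdot\partial_2b-\partial_2a\cdot\partial_1b)(x)+o(r^2).$$
The claim follows from Stokes' theorem.
\end{proof}

In case (A), the next lemma uses the commutator estimate of \cite{CET,CDS}; the Besov class in (A) is the critical class for energy conservation from \cite{CCFS}. In case (B) it uses Lipschitz truncation, a standard tool for Jacobians below the natural exponent (cf.\ \cite{KZ}).

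\begin{lemma}\label{approx}
There are Lipschitz maps $R_j=(\tau_{1,j}|\tau_{2,j}|n_j):V\to SO(3)$ and radii $\rho_j\to0$ such that, with $\omega_j=\tau_{1,j}\cdot d\tau_{2,j}$,
\begin{equation}\label{approx1}
\|R_j-R*\p_{\rho_j}\|_{L^\infty(V)}\to0,\qquad\int_V|\omega_j-\omega|\,(1+|\D R_j|)\to0.
\end{equation}
\end{lemma}
\begin{proof}
{\bf Case (A).} Set $u_\e=u*\p_\e$ and $g_\e=(\D u_\e)^T\D u_\e$. For $x\in V$ define
$$a_\e(x)=\e+\Big(\fint_{B_\e(x)}|\D u-\D u_\e(x)|^3\Big)^{1/3}.$$
By Jensen's inequality,
$$a_\e(x)^3\le C\e^3+C\e^{-4}\int_{B_{2\e}}\int_{B_\e(x)}|\Delta_z\D u|^3\,dy\,dz.$$
Hence
\begin{equation}\label{aeps}
\sup_Va_\e\to0,\qquad\int_Va_\e^3=o(\e^2).
\end{equation}
For any constant matrix $A$ and $G=\D u-A$ we have
$$g*\p_\e-g_\e=(G^TG)*\p_\e-(G*\p_\e)^T(G*\p_\e).$$
We evaluate this identity and its derivative at $x$, with $A=\D u_\e(x)$. Using also $g\in C^2$, we find
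$$|g_\e-g|+\e|\D g_\e-\D g|\le Ca_\e^2\quad\text{on }V.$$
So for small $\e$ the gradients $\D u_\e$ stay in a fixed compact set of matrices of rank two, and $R^\e=\Pi(\D u_\e)=(\tau^\e_1|\tau^\e_2|n^\e)$ is smooth. We have $|R^\e-R*\p_\e|\le Ca_\e$. Since $\D\p_\e$ and $\partial_\e\p_\e$ have mean zero, and since $a_\e\ge\e$,
\begin{equation}\label{dR}
1+|\D R^\e|+|\partial_\e R^\e|\le Ca_\e/\e.
\end{equation}
Finally, $\tau_1^\e\cdot d\tau_2^\e=L(g_\e)\D g_\e$ differs from $\omega$ by at most $Ca_\e^2/\e$. By \eqref{aeps}, the maps $R_j=R^{\rho_j}$ satisfy \eqref{approx1} for any $\rho_j\to0$.

{\bf Case (B).} By \eqref{tj} and \cite[Proposition A.1]{FJM}, there are $Ct_j$-Lipschitz maps $w_j$ which agree with $R$ outside sets $E_j$ with
$$|E_j|\le\frac C{t_j}\int_{\{|\D R|>t_j\}}|\D R|\le C\delta_j^2t_j^{-2}.$$
Set $\rho_j=\sqrt{\delta_j}/t_j$. For large $j$ and $x\in V$, the disc $B_{\rho_j}(x)$ is not contained in $E_j$. Hence $\dist(w_j(x),SO(3))\le C\sqrt{\delta_j}$, and
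$$|w_j(x)-R*\p_{\rho_j}(x)|\le Ct_j\rho_j+C|E_j|\rho_j^{-2}\to0.$$
Let $R_j$ be the nearest point projection of $w_j$ onto $SO(3)$. Almost everywhere on $V\setminus E_j$ we have $R_j=R$ and $\D R_j=\D R$, so $\omega_j=\omega$. The integral in \eqref{approx1} is therefore at most $Ct_j^2|E_j|\to0$.
\end{proof}

\begin{lemma}\label{gauss}
Let $\beta\in C^\infty(\S^2)$. Either let $\chi_j=\chi\in C_0^\infty(V)$, or let $\chi_j$ be the indicator functions of open sets $D_j\Subset V$ such that $n_j(\partial D_j)$ does not meet the support of $\beta$. Then
$$\int_V\chi_j\,n_j^*(\beta\eta)-\int_V\chi_j\,\beta(n)K\,d\vol_g\to0.$$
\end{lemma}
\begin{proof}
The functions $\psi_j=\chi_j\beta(n_j)$ are Lipschitz, have compact support, and satisfy $|\D\psi_j|\le C(1+|\D R_j|)$. By \eqref{frame} and \eqref{approx1},
$$\int_V\psi_j\,(n_j^*\eta-K\,d\vol_g)=-\int_Vd\psi_j\wedge(\omega_j-\omega)\to0.$$
It remains to note that $n_j\to n$ in $L^1(V)$.
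\end{proof}

\subsection{Continuity and degree of the normal}

We begin with a slicing estimate for case (A). Let $w$ be $n*\p_\e$, or $n$ itself if $n$ is continuous. Let $I\times J\Subset V$ be a rectangle, with $I$ divided into intervals $I_i$ of length $\ell$. The one-dimensional embedding of $W^{3/5,3}$ into $C^0$ gives
\begin{equation}\label{slice}
\int_J\sum_i\big(\osc_{I_i\times\{t\}}w\big)^3dt\le C\ell^{4/5}\int_{-\ell}^\ell|s|^{-14/5}\kappa(\ell)s^2\,ds\le C\kappa(\ell)\ell.
\end{equation}
The same holds with the two coordinates exchanged.

\begin{proposition}\label{cont}
The normal $n$ is continuous on $V$.
\end{proposition}
\begin{proof}
Fix $x_0\in V$ and $\delta\in(0,1/4)$. Let $Q_r$ be the open square of side $2r$ centered at $x_0$. We claim that there are arbitrarily small $\rho>0$ such that $w=n*\p_\e$ satisfies
\begin{equation}\label{squares}
\fint_\rho^{2\rho}\osc_{\partial Q_r}w\,dr<\delta/2\quad\text{for all small }\e.
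\end{equation}
In case (A), the left-hand side is at most $C\kappa(4\rho)^{1/3}$, by \eqref{slice} and H\"older's inequality. In case (B) take $\rho=\delta_i/t_i$ with $i$ large. By \eqref{tj}, the left-hand side is at most
$$\frac1\rho\int_{Q_{3\rho}}|\D R|\le\frac1\rho\Big(36\rho^2t_i+\frac{\delta_i^2}{t_i}\Big)=37\delta_i.$$
This proves the claim. Fix such a $\rho$ with $Q_{2\rho}\Subset V$ and $\int_{Q_{2\rho}}K\,d\vol_g\le1$.

By \eqref{approx1} and \eqref{squares}, for large $j$ there are $r_j\in(\rho,2\rho)$ with $\osc_{\partial Q_{r_j}}n_j<\delta$. Along a subsequence, the sets $n_j(\partial Q_{r_j})$ lie in a fixed cap $\{|y-y_0|<2\delta\}$. Let $\beta:\S^2\to[0,1]$ be smooth, supported in $\{|y-y_0|>2\delta\}$, and equal to $1$ on $\{|y-y_0|\ge3\delta\}$. The degree of $n_j$ on $Q_{r_j}$ is a constant integer $m_j$ outside the cap. So Lemma \ref{gauss} gives
$$m_j\int_{\S^2}\beta\eta-\int_{Q_{r_j}}\beta(n)K\,d\vol_g\to0.$$
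The first integral exceeds $2\pi$ and the second lies in $[0,1]$. Hence $m_j=0$ for large $j$, and so $\beta(n)=0$ almost everywhere on $Q_\rho$. The essential oscillation of $n$ on $Q_\rho$ is therefore at most $6\delta$. As $x_0$ and $\delta$ were arbitrary, $n$ has a continuous representative.
\end{proof}

\begin{proposition}\label{degree}
The map $n:V\to\S^2$ has the following properties.
\begin{enumerate}[(i)]
\item If $D\Subset V$ is open and $\beta\in C_0^\infty(\S^2\setminus n(\partial D))$, then
$$\int_{\S^2}\beta\deg(n,D,\cdot)\,\eta=\int_D\beta(n)K\,d\vol_g.$$
\item Almost every $y\in\S^2$ has finitely many preimages.
\item Preimages of null sets are null.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{cont} and \eqref{approx1}, $n_j\to n$ locally uniformly. So (i) follows from Lemma \ref{gauss} and the stability of the degree.

To prove (ii), we first show that $n$ maps almost every line parallel to a coordinate axis to a null set. In case (B) this holds because $n$ is absolutely continuous on such lines. In case (A), apply \eqref{slice} with $N$ intervals. H\"older's inequality gives
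$$\int_J\sum_i\big(\osc_{I_i\times\{t\}}n\big)^2dt\le CN^{1/3}N^{-2/3}\to0,$$
and the integrand bounds the area of $n(I\times\{t\})$, up to a constant factor.

Hence there is a translated dyadic grid all of whose lines have null image. Let $Q\Subset V$ be one of its open squares. Since $K>0$, part (i) shows that $\deg(n,Q,\cdot)$ is nonnegative, is at least $1$ on $n(Q)\setminus n(\partial Q)$, and has integral at most $\int_QK\,d\vol_g$. Let $N_m(y)$ be the number of such squares of generation $m$ that meet $n^{-1}(y)$. Then $\int_{\S^2}N_m\,\eta\le\int_VK\,d\vol_g$. For almost every $y$ we have $\#n^{-1}(y)\le\liminf_mN_m(y)$. Fatou's lemma yields (ii).

For (iii) it is enough to consider a compact null set $Z\subset\S^2$. In case (B), Lemma \ref{det} and \eqref{frame} give $n^*\eta=K\,d\vol_g$ almost everywhere. Thus the Jacobian of $n_j$ is positive almost everywhere on $V\setminus E_j$. By the area formula, $n^{-1}(Z)\setminus E_j$ is null, and $|E_j|\to0$.

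In case (A), let $0\le\chi\in C_0^\infty(V)$ and let $\beta:\S^2\to[0,1]$ be smooth. Apply Stokes' theorem to the homotopy $(x,s)\mapsto n^s(x)$, $s\in[\rho_j,\e]$. By \eqref{aeps} and \eqref{dR},
$$\Big|\int_V\chi\,(n^\e)^*(\beta\eta)-\int_V\chi\,n_j^*(\beta\eta)\Big|\le C\int_0^\e s^{-2}\int_Va_s^2\,dx\,ds\le C\e^{1/3},$$
with $C$ independent of $\beta$. We let $j\to\infty$, using Lemma \ref{gauss}, and then let $\beta$ decrease to the indicator function of $Z$. The Jacobian of $n^\e$ vanishes almost everywhere on $(n^\e)^{-1}(Z)$. We obtain
$$\int_{n^{-1}(Z)}\chi K\,d\vol_g\le C\e^{1/3}$$
for all small $\e$, which proves (iii).
\end{proof}

\subsection{A local convexity criterion}

Recall that a convex $C^1$ function $f$ is an Aleksandrov solution of $\det\D^2f=F$ if $|\D f(E)|=\int_EF$ for all compact sets $E$.

\begin{proposition}\label{convex}
Let $\Omega\subset\R^2$ be a disc, let $f\in C^1(\Omega)$, and let $F\in L^1_\loc(\Omega)$ satisfy $F\ge c>0$. Assume the following.
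\begin{enumerate}[(i)]
\item For all open $D\Subset\Omega$ and all $b\in C_0^\infty(\R^2\setminus\D f(\partial D))$,
$$\int_{\R^2}b\,\deg(\D f,D,\cdot)=\int_Db(\D f)F.$$
\item Almost every $p\in\R^2$ has finitely many preimages under $\D f$.
\item Preimages of null sets under $\D f$ are null.
\end{enumerate}
Then, near every point of $\Omega$, either $f$ or $-f$ is a convex Aleksandrov solution of $\det\D^2f=F$.
\end{proposition}

The hypotheses are preserved if we add an affine function to $f$ or replace $f$ by $-f$. We call $p$ \emph{good} if it has finitely many preimages, and we write $f_p(z)=f(z)-p\cdot z$. A \emph{well} is a connected component $W\Subset\Omega$ of a set $\{f_p<t\}$ with $p$ good.

The first lemma is essentially Pogorelov's computation of the index \cite[p.~594]{Pogorelov}. The two that follow are a version of his theorem on convex caps, for which we give a direct proof. To localize, we then show that wells cannot be thin.

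\begin{lemma}\label{index}
If $p$ is good, then every critical point of $f_p$ has positive index and is a strict local extremum.
\end{lemma}
\begin{proof}
Let $z$ be a critical point and set $\phi=f_p-f_p(z)$. The index of $z$ is positive by (i). By Sard's theorem in one dimension, there is a disc $D$ centered at $z$ such that $\overline D$ contains no other critical point and $\partial D$ is transversal to the curve $\{\phi=0\}\setminus\{z\}$. For small $\e$, the circle $\partial D$ is then transversal to $\{\phi=t\}$ for all $|t|\le\e$.

Let $\gamma$ be the outer boundary of the component of $\overline D\cap\{|\phi|\le\e\}$ containing $z$. It consists of arcs on which $\phi=\pm\e$, and of an even number $2m$ of arcs of $\partial D$ on which $\phi$ passes monotonically between $\e$ and $-\e$. Round off the corners and traverse $\gamma$ counterclockwise. The angle from the outer normal to $\D\phi$ is constant along arcs of the first kind, and changes by $-\pi$ along each arc of the second kind. So the index of $z$ equals $1-m$, and hence $m=0$. Thus $\phi$ is constant on $\gamma$ and has an extremum inside $\gamma$, which can only be attained at $z$.
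\end{proof}

\begin{lemma}\label{wells}
Let $W$ be a well of $f_p$. Then $W$ is convex with $C^1$ boundary, and $\D f_p=\mu\nu$ on $\partial W$, where $\mu>0$ and $\nu$ is the outer unit normal. Moreover, $f_p$ has exactly one critical point in $W$.
\end{lemma}
\begin{proof}
We may assume that $p=0$ and $t=0$. By Lemma \ref{index}, every point of $\partial W$ is either a regular point of $f$ or a strict local maximum. In the second case it is isolated in $\partial W$. So the regular points of $\partial W$ form finitely many $C^1$ Jordan curves. The outer one bounds a domain $\hat W\supset W$, and $\D f=\mu\nu$ on $\partial\hat W$ with $\mu>0$. Thus $\deg(\D f,\hat W,0)=1$, and $\hat W$ contains exactly one critical point, namely the minimum of $f$. It follows that $f<0$ in $\hat W$, so $\hat W=W$.

Suppose that $W$ is not convex. Then the boundary of its convex hull contains a segment $[a,b]$ with $a,b\in\partial W$, and a point $q\in[a,b]$ with $2\delta:=\dist(q,\overline W)>0$. Let $e_0$ be the outer unit normal to the hull at $q$. Every path from $a$ to $b$ in $\overline W$ crosses the line $q+\R e_0$, at a point $z$ with $e_0\cdot z\le e_0\cdot q-2\delta$. Choose a unit vector $e$ such that $\lambda e$ is good for almost every $\lambda>0$. We take $e$ so close to $e_0$ that every such path contains a point $z$ with
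\begin{equation}\label{neck}
-e\cdot z\ge M_0+\delta,\qquad\text{where }M_0=\max\{-e\cdot a,-e\cdot b\}.
\end{equation}
For $\lambda>0$ define
$$\phi_\lambda(z)=\frac{f(z)}\lambda-e\cdot z,\qquad M(\lambda)=\inf_\gamma\max_\gamma\phi_\lambda,$$
where $\gamma$ runs through all paths from $a$ to $b$ in $\overline W$. The function $M$ is continuous, and $M\ge M_0$. By \eqref{neck}, $M(\lambda)>M_0$ for large $\lambda$. On the other hand, there is a path through $W$ which meets $\partial W$ only at $a$ and $b$, and does so orthogonally. Along it, $f\le-c'\dist(\cdot,\{a,b\})$ for some $c'>0$. Hence $M(\lambda)=M_0$ for $\lambda\le c'$.

The restriction of $\phi_\lambda$ to $\partial W$ does not depend on $\lambda$, and its critical values form a compact null set. So there is a nonempty open set of $\lambda$ for which $M(\lambda)>M_0$ and $M(\lambda)$ is not one of these values. Fix such a $\lambda$ with $\lambda e$ good, and write $\phi=\phi_\lambda$ and $M=M(\lambda)$. Set
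$$S=\overline W\cap\{\phi<M\},\qquad T=\overline W\cap\{\phi\le M\}.$$
Let $S_a$ be the component of $S$ containing $a$. It is path connected, so $b\in S\setminus S_a$ by the definition of $M$. In particular $b\notin\overline{S_a}$.

A point of $\overline{S_a}\setminus S_a$ lies on the level $M$ and is not a local minimum of $\phi$. By Lemma \ref{index}, it is an interior regular point, or an interior strict local maximum, or a point of $\partial W$ at which the level set is transversal to $\partial W$. In each case it has a neighbourhood $N$ such that $N\cap S$ is connected and dense in $N\cap T$. Hence $\overline{S_a}$ is relatively open in $T$. So the compact sets $\overline{S_a}\ni a$ and $T\setminus\overline{S_a}\ni b$ have a positive distance $2\e$. Every path from $a$ to $b$ in $\overline W$ meets the compact set $\{z\in\overline W:\dist(z,\overline{S_a})=\e\}$. The minimum of $\phi$ on this set exceeds $M$, contradicting the definition of $M$.
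\end{proof}

\begin{lemma}\label{alex}
On every well, $f$ is a convex Aleksandrov solution of $\det\D^2f=F$.
\end{lemma}
\begin{proof}
Again let $W$ be a component of $\{f<0\}$ with $0$ good. For all but countably many unit vectors $e$, there is exactly one $z_e\in\partial W$ with $\nu(z_e)=e$. The ray through $e$ then meets $\D f(\partial W)$ only at $\mu(z_e)e$. Hence $\D f(\partial W)$ is null, and $\deg(\D f,W,\lambda e)$ equals $1$ for $0\le\lambda<\mu(z_e)$ and $0$ for $\lambda>\mu(z_e)$.

By (ii) and (iii), for almost every $z\in W$ the value $p=\D f(z)$ is good and has the form $\lambda e$, with $e$ as above, $\lambda>0$ and $\lambda\ne\mu(z_e)$. All indices are positive, so $\lambda<\mu(z_e)$ and $z$ is the only critical point of $f_p$ in $W$. On $\partial W$ the function $f_p$ is smallest at $z_e$, where its outer normal derivative $\mu(z_e)-\lambda$ is positive. So the minimum of $f_p$ over $\overline W$ is attained in $W$, hence at $z$. By continuity, every tangent plane of $f|_W$ is a supporting plane. Thus $f$ is convex on $W$.

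We have also seen that almost every $p\in\D f(W)$ has degree $1$ and exactly one preimage in $W$. By (i) and (iii), $\D f$ pushes the measure $F\,dz$ on $W$ forward to Lebesgue measure on $\D f(W)$. Using (iii) once more, we get $|\D f(E)|=\int_EF$ for compact $E\subset W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Let $B_{3d}(z_0)\Subset\Omega$ and let $\sigma$ be a modulus of continuity of $\D f$ on this disc. Choose $\rho_0\in(0,d)$ with $\sigma(\rho_0)<\sqrt c\,d/(8\pi)$. By (ii) and (iii) there is $z\in B_{\rho_0}(z_0)$ such that $\D f(z)$ is good. By Lemma \ref{index}, after subtracting an affine function and possibly changing the sign of $f$, we may assume that $z$ is a strict local minimum with $f(z)=0$.

Let $W_s$ be the component of $\{f<s\}$ containing $z$, and set
$$t=\sup\{s>0:W_s\subset B_d(z)\}\in(0,\infty).$$
Then $W=W_t=\bigcup_{s<t}W_s$ is a well contained in $B_d(z)$, and $0\le f\le t$ on $\overline W$. Since $\D f$ points strictly outward on $\partial W$, the maximality of $t$ forces $\overline W$ to meet $\partial B_d(z)$. Set $\rho=\dist(z,\partial W)$. As $\D f(z)=0$, we have
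\begin{equation}\label{height}
t\le\rho\,\sigma(\rho).
\end{equation}

The convex set $\overline W$ contains $B_\rho(z)$ and a point at distance $d$ from $z$. So it contains a triangle of area $\rho d$, and hence an ellipse of area at least $\rho d/2$. Let $E$ be the concentric closed ellipse of half the size, and let $E_0$ be its translate centered at the origin. For $y\in E$ and $v\in E_0$, convexity gives $\D f(y)\cdot v\le f(y+v)-f(y)\le t$. So $\D f(E)$ lies in $t$ times the polar body of $E_0$, and Lemma \ref{alex} yields
$$c|E|\le|\D f(E)|\le\frac{\pi^2t^2}{|E|}.$$
Since $|E|\ge\rho d/8$, this and \eqref{height} imply $\sigma(\rho)\ge\sqrt c\,d/(8\pi)$. Hence $\rho>\rho_0$, so $z_0\in W$. Lemma \ref{alex} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We show that $u\in C^{k,\alpha}$ near $0$. The conclusions of Propositions \ref{cont} and \ref{degree} persist under rotations of $\R^3$ and under orientation preserving linear changes of variables. So we may assume that $n(0)=(0,0,1)$ and $g(0)=I$. Write $u=(\Psi,v)$ with $\Psi:U\to\R^2$.

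\begin{lemma}\label{graph}
The map $\Psi$ is bi-Lipschitz and orientation preserving near $0$.
\end{lemma}
\begin{proof}
Almost everywhere we have $|\D v|\le C|n-n(0)|$ and
$$(\D\Psi)^T\D\Psi=g-\D v\otimes\D v,\qquad\det\D\Psi=n_3\sqrt{\det g}.$$
Since $n$ is continuous, for every $\e\in(0,1)$ there is $r>0$ such that $\dist(\D\Psi,SO(2))\le\e$ on $B_{3r}$. Let $x,y\in B_r$ and $B=B_{|x-y|}(x)$. The rigidity estimate \cite[Theorem 3.1]{FJM} gives $Q\in SO(2)$ with $\fint_B|\D\Psi-Q|^2\le C\e^2$. As $\D\Psi$ is bounded, also $\fint_B|\D\Psi-Q|^4\le C\e^2$. Morrey's inequality yields
$$|\Psi(x)-\Psi(y)-Q(x-y)|\le C\sqrt\e\,|x-y|,$$
and the claim follows for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\Omega$ be a small disc centered at $\Psi(0)$. On $\Omega$ define $\Phi=\Psi^{-1}$ and $f=v\circ\Phi$. By the chain rule,
$$n\circ\Phi=P(\D f)\quad\text{almost everywhere},\qquad\text{where }P(p)=\frac{(-p,1)}{(1+|p|^2)^{1/2}}.$$
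The map $P$ is a diffeomorphism onto the upper hemisphere, so $f\in C^1(\Omega)$. We have
$$P^*\eta=(1+|p|^2)^{-3/2}dp,\qquad\Phi^*d\vol_g=(1+|\D f|^2)^{1/2}dz.$$
Hence Proposition \ref{degree} shows that $f$ satisfies the hypotheses of Proposition \ref{convex} with
$$F=K(\Phi)\,(1+|\D f|^2)^2.$$
After shrinking $\Omega$, either $f$ or $-f$ is a convex Aleksandrov solution of $\det\D^2f=F$.

We now use two known facts, both interior statements.
\begin{itemize}
\item A convex Aleksandrov solution in the plane, with $F$ between two positive constants, is strictly convex and of class $C^{1,\gamma}$ for some $\gamma>0$. If moreover $F\in C^{m,\gamma'}$ with $m\ge0$ and $\gamma'\in(0,1)$, then it is of class $C^{m+2,\gamma'}$. These results are due to Aleksandrov, Heinz and Caffarelli; see \cite{Figalli}.
\item A bi-Lipschitz map which pulls one $C^{m,\alpha}$ metric back to another, $m\ge1$, is of class $C^{m+1,\alpha}$; see \cite{Taylor}.
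\end{itemize}
By the first fact, $F$ is H\"older continuous, so $f\in C^2$. Then $F\in C^{0,\alpha}$, so $f\in C^{2,\alpha}$. The map $\Psi$ pulls $I+\D f\otimes\D f$ back to $g$. So $\Psi,\Phi\in C^{2,\alpha}$ by the second fact. If $f,\Psi,\Phi\in C^{m,\alpha}$ with $2\le m<k$, then $F\in C^{m-1,\alpha}$, because $K\in C^{k-2,\alpha}$. Hence $f$, and then $\Psi$ and $\Phi$, belong to $C^{m+1,\alpha}$. By induction, $u=(\Psi,f\circ\Psi)\in C^{k,\alpha}$ near $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

All negative statements come from one example. It is a double cover of a classical spindle of constant curvature; cf.\ \cite{GHM} for such singularities. In polar coordinates on $B_1$, let $g=dr^2+\sin^2r\,d\theta^2$. This is the round metric in normal coordinates. Define
$$u_*=\Big(\tfrac12\sin r\cos2\theta,\ \tfrac12\sin r\sin2\theta,\ \int_0^r\sqrt{1-\tfrac14\cos^2s}\,ds\Big).$$
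Then $|\partial_ru_*|=1$, $|\partial_\theta u_*|=\sin r$ and $\partial_ru_*\cdot\partial_\theta u_*=0$. So $u_*$ is an isometric immersion of $g$. Its third component is $\frac{\sqrt3}2|x|+o(|x|)$, so it is not differentiable at $0$. As a function of $(r,\theta)$, the map $u_*$ is smooth and vanishes at $r=0$. Therefore $u_*\in W^{2,1}(B_1)$ and
\begin{equation}\label{spindle}
|\D^2u_*(x)|\le\frac C{|x|},\qquad|\Delta_z\D u_*(x)|\le C\min\Big\{1,\frac{|z|}{|x|}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{spindle}, the quantities in (A) and (B) are bounded for $u_*$. This proves (iv).

To prove (i), note that $|\D^2u_*|\in X$ if $|x|^{-1}\in X$. Conversely, let $u$ be a nonsmooth isometric immersion with $w=|\D^2u|\in X$. By Theorem \ref{thm1} there is $\e\in(0,1)$ with $t\int_{\{w>t\}}w\ge\e$ for all large $t$. Let $w^*$ be the decreasing rearrangement of $w$, let $s$ be small, and set $t=s^{-1/2}$. If $|\{w>t\}|\ge s$, then $\int_0^sw^*\ge ts=\sqrt s$. Otherwise $\int_0^sw^*\ge\int_{\{w>t\}}w\ge\e\sqrt s$. Hence, for some $C$ and all $s\in(0,\pi)$,
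$$\int_0^s(|x|^{-1})^*=2\sqrt{\pi s}\le C\int_0^sw^*.$$
Rearrangement invariant norms are monotone with respect to this relation, by the Hardy--Littlewood--P\'olya principle \cite[Chapter 2, Section 4]{BS}. So $|x|^{-1}\in X$.

To prove (ii), suppose first that $sp<2$. If $s=1$, then $u_*\in W^{2,p}$ by \eqref{spindle}. If $s<1$, choose $q$ with $sp<q<\min\{p,2\}$. Then $\int|\Delta_z\D u_*|^p\le C|z|^q$, so $u_*\in W^{1+s,p}$.

Now let $sp\ge2$ and let $u\in W^{1+s,p}$ be an isometric immersion. If $s=1$, then $u\in W^{2,2}$ and (B) holds. If $s<1$, then $\|\Delta_z\D u\|_{L^p(V)}=o(|z|^s)$ for $V\Subset B_1$. For $p\le3$, boundedness of $\D u$ gives $\int_V|\Delta_z\D u|^3=o(|z|^{sp})$. For $p>3$, H\"older's inequality gives $\int_V|\Delta_z\D u|^3=o(|z|^{3s})$. In both cases (A) holds.

To prove (iii), recall that $L^{2,\infty}$ has an equivalent norm. Hence $\|\Delta_z\D u\|_{L^{2,\infty}(V)}\le C|z|$. With $m=\|\Delta_z\D u\|_{L^\infty(V)}$ we get
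$$\int_V|\Delta_z\D u|^3=3\int_0^m\lambda^2\,\big|V\cap\{|\Delta_z\D u|>\lambda\}\big|\,d\lambda\le Cm|z|^2.$$
Since $\D u$ is continuous, $m\to0$ as $z\to0$. So (A) holds.
\end{proof}

We leave open whether continuity of $\D u$ in (iii) can be replaced by smallness of the $L^{2,\infty}$ norm.

\section{Hypersurfaces of higher dimension}

In dimension at least three, the Gauss equations determine the second fundamental form up to sign; this is the classical Beez--Killing argument. By Lemma \ref{det} it applies in $W^{2,1}$. The last step of the proof, from a smooth shape operator to a smooth immersion, appears in greater generality in \cite{AKM}.

\begin{theorem}\label{thm3}
Let $d\ge3$, and let $g$ be a smooth metric of positive sectional curvature on an open set $U\subset\R^d$. Then every isometric immersion $u\in W^{2,1}_\loc(U,\R^{d+1})$ of $g$ is smooth.
\end{theorem}
\begin{proof}
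We argue locally. Let $n$ be the unit normal and $h=n\cdot\D^2u$. Almost everywhere,
\begin{equation}\label{GW}
\partial_i\partial_ju=\Gamma_{ij}^k\partial_ku+h_{ij}n,\qquad\partial_in=-h_{ik}g^{kl}\partial_lu.
\end{equation}
So the forms $\partial_iu\cdot d(\partial_ju)$ are smooth. Applying Lemma \ref{det} to them gives the Gauss equations almost everywhere. In a smooth orthonormal frame they say that $\Lambda^2h$ equals the curvature operator of $g$.

The products $\kappa_i\kappa_j$, $i\ne j$, of the principal curvatures are thus sectional curvatures, and they lie between two positive constants. Since
$$\kappa_1^2=\frac{(\kappa_1\kappa_2)(\kappa_1\kappa_3)}{\kappa_2\kappa_3},$$
and similarly for the other $\kappa_i$, we have $h=\sigma h_0$. Here $\sigma=\pm1$ is measurable, and $h_0$ takes values in a compact set of positive definite matrices. In particular $u\in W^{2,\infty}$.

The map $A\mapsto\Lambda^2A$ is an injective immersion on positive definite matrices. Indeed, if $\Lambda^2A=\Lambda^2B$, then the eigenvalues of $B^{-1}A$ are positive with pairwise products $1$, so $A=B$. If $\dot A$ lies in the kernel of the differential at $A$, then the eigenvalues of $A^{-1}\dot A$ have pairwise sums $0$, so $\dot A=0$. Since the curvature operator is smooth, $h_0$ agrees almost everywhere with a smooth field.

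By \eqref{GW}, $\partial_in=\sigma v_i$ with Lipschitz, linearly independent vector fields $v_i$. Let $v^j$ be Lipschitz fields with $v^j\cdot v_i=\delta^j_i$. For $i\ne j$, multiply the distributional identity $\partial_i(\sigma v_j)=\partial_j(\sigma v_i)$ by $v^j$. This gives, without summation,
$$\partial_i\sigma=\sigma\,(v_j\cdot\partial_iv^j-v_i\cdot\partial_jv^j)\in L^\infty.$$
So $\sigma$ is Lipschitz, hence locally constant. Now \eqref{GW} is a linear system for $(\D u,n)$ with smooth coefficients, and $u$ is smooth by induction.
\end{proof}

The space $W^{2,1}$ cannot be replaced by the space of maps with $\D u\in BV$. This is seen by reflecting a cap of the round sphere across the hyperplane containing its boundary.

\begin{thebibliography}{99}
\bibitem{AKM} I.~Alpern, R.~Kupferman and C.~Maor, Stability of isometric immersions of hypersurfaces, arXiv:2306.06654.
\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.
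\bibitem{Borisov} Yu.~F.~Borisov, The parallel translation on a smooth surface I--IV, \emph{Vestnik Leningrad.\ Univ.} 13--14 (1958--59).
\bibitem{CCFS} A.~Cheskidov, P.~Constantin, S.~Friedlander and R.~Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, \emph{Nonlinearity} 21 (2008).
\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm.\ Math.\ Phys.} 165 (1994).
\bibitem{CDS} S.~Conti, C.~De Lellis and L.~Sz\'ekelyhidi Jr., $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings, \emph{Abel Symposia} 7 (2012), and errata.
\bibitem{DI} C.~De Lellis and D.~Inauen, $C^{1,\alpha}$ isometric embeddings of polar caps, arXiv:1809.04161.
\bibitem{Figalli} A.~Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.
\bibitem{FJM} G.~Friesecke, R.~D.~James and S.~M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm.\ Pure Appl.\ Math.} 55 (2002).
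\bibitem{GHM} J.~A.~G\'alvez, L.~Hauswirth and P.~Mira, Surfaces of constant curvature in $\R^3$ with isolated singularities, arXiv:1007.2523.
\bibitem{HV} P.~Hornung and I.~Vel\v ci\'c, Regularity of intrinsically convex $W^{2,2}$ surfaces and a derivation of a homogenized bending theory of convex shells, arXiv:1506.02571.
\bibitem{IS} T.~Iwaniec and V.~\v Sver\'ak, On mappings with integrable dilatation, \emph{Proc.\ Amer.\ Math.\ Soc.} 118 (1993).
\bibitem{KZ} P.~Koskela and X.~Zhong, Minimal assumptions for the integrability of the Jacobian, \emph{Ricerche Mat.} 51 (2002).
\bibitem{LMP} M.~Lewicka, L.~Mahadevan and M.~R.~Pakzad, The Monge--Amp\`ere constrained elastic theories of shallow shells, arXiv:1312.0050.
\bibitem{LPS} S.~Li, M.~R.~Pakzad and A.~Schikorra, Fractional Sobolev isometric immersions of planar domains, arXiv:2103.01723.
\bibitem{Muller} S.~M\"uller, Det = det. A remark on the distributional determinant, \emph{C.~R.\ Acad.\ Sci.\ Paris} 311 (1990).
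\bibitem{NN} I.~Newell and L.~Nguyen, Cartan's and Gauss's equations and rigidity theorems for isometric embeddings in low Sobolev regularity, arXiv:2607.02412.
\bibitem{Pakzad} M.~R.~Pakzad, Convexity of weakly regular surfaces of distributional nonnegative intrinsic curvature, arXiv:2206.09224.
\bibitem{Pogorelov} A.~V.~Pogorelov, \emph{Extrinsic Geometry of Convex Surfaces}, American Mathematical Society, 1973.
\bibitem{Sverak} V.~\v Sver\'ak, On regularity for the Monge--Amp\`ere equation without convexity assumptions, preprint, Heriot-Watt University, 1991.
\bibitem{Taylor} M.~Taylor, Existence and regularity of isometries, \emph{Trans.\ Amer.\ Math.\ Soc.} 358 (2006).
\end{thebibliography}
\end{document}
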